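\documentclass[aps,pra,notitlepage,nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb,braket}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}
\title{Irremovable Layers of the Generalized Double Semion Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dual of the generalized double semion (GDS) model is known to be equivalent to a stack of group cohomology states placed on the Stiefel-Whitney cycles of space.
We prove converses to this decomposition that use no conjecture about invertible phases.
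Without time reversal symmetry, the GDS dual on a closed four-manifold is equivalent to the twisted Dijkgraaf-Witten dual if and only if $w_2=w_4=0$.
With time reversal symmetry, in dimension at most three and on orientable four-manifolds, the condition is that all Stiefel-Whitney classes of positive degree vanish.
The main tool is a circuit invariant, defined in every dimension, attached to a real plane bundle over space.
For circuits of permutation and phase gates we classify all stacks in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The generalized double semion (GDS) model~\cite{GDS} is a $\ZZ_2$ gauge theory whose action couples the gauge field to Stiefel-Whitney classes~\cite{Debray}.
Fidkowski, Haah, Hastings and Tantivasadakarn~\cite{FHHT} explained this coupling on the lattice.
Their main theorem says that, up to a symmetric local circuit, the GDS dual on a closed $d$-manifold $M$ is a stack of group cohomology states~\cite{DW,CGLW}, with the $k$-dimensional layer on a cycle Poincar\'e dual to $w_{d-k}(M)$.
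The top layer alone is the twisted Dijkgraaf-Witten (DW) dual.

That theorem does not say whether the lower layers are necessary.
The homology class of a layer is not obviously a circuit invariant, because a circuit can sweep invertible states of higher dimension across the manifold and these might leave a layer behind.
Ref.~\cite{FHHT} treats two examples: the Haldane chain on $\RR P^1\subset\RR P^2$ with time reversal symmetry (Claim~VI.5), and the two-dimensional layer on $\CC P^1\subset\CC P^2$ without it (Claim~VI.7).
Both arguments are conditional.
The second assumes that three-dimensional invertible phases and $\ZZ_2$ symmetry-protected topological (SPT) phases are trivial.

We prove both claims unconditionally, as special cases of the following results.
In every dimension, a stack on cycles $C_0,C_1,\ldots$ has the circuit invariant
\begin{align}\label{eq:N}
N_\cE(C)=\sum_k\langle\bar w_k(\cE),[C_k]\rangle\in\ZZ_2,
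\qquad \bar w(\cE)=\bigl(1+w_1(\cE)+w_2(\cE)\bigr)^{-1},
\end{align}
for each real plane bundle $\cE$ over space, oriented if time reversal is not imposed.
With a further argument for torsion classes, this classifies layers of dimension at most two on every complex of dimension at most four, and on every complex without $2$-torsion in $H_2$.
In particular, on an orientable four-manifold the GDS and DW duals are equivalent exactly when the manifold is spin.
These results allow arbitrary symmetric gates and ancillas.
They exclude not only constant depth but any range below a fixed fraction of the system size.

Invertible phases on a space are expected to form a generalized homology group~\cite{SXG,FreedHopkins}, and our results agree with that picture without assuming it.
Rigorous indices exist for SPT states in the plane~\cite{Ogata,Sopenko,Bols}.
They do not apply directly to $\CC P^1\subset\CC P^2$, which is not a retract.
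Replica permutations have been proposed as a way to extract partition functions from wavefunctions~\cite{DGP,Sheffer,SLV}.
Our invariant is also a partition function, on the circle bundle $P(\cE)$, but it is built from local ground state projectors and has no branch locus.
This is what makes it exactly invariant.
The argument for torsion classes is a dimensional reduction in the style of Else and Nayak~\cite{ElseNayak}; Ref.~\cite{CK} is a recent use of this method for states.

The statement one would most like is that the homology classes of the layers classify all stacks in every dimension.
We prove it when the gates permute basis states up to phases, a class that includes the diagonal circuits used for the decomposition.
For arbitrary gates we do not prove it in full; Remark~\ref{rem:open} lists the first cases left.
All our statements concern the dual models.

Section~\ref{sec:stacks} fixes definitions and classifies symmetric diagonal phases.
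Section~\ref{sec:circle} proves that \eqref{eq:N} is invariant.
Section~\ref{sec:families} converts a symmetric circuit into a family of circuits with classical parameters, and uses it to treat permutation gates and torsion classes.
The main results are Theorem~\ref{thm:main} and Corollaries~\ref{cor:TR} and~\ref{cor:noTR} in Section~\ref{sec:GDS}.

\section{Stacks and Their Equivalence}\label{sec:stacks}

Let $K$ be a finite connected simplicial complex with a fixed piecewise Euclidean path metric.
The lattice is a subdivision $L$ of $K$ with ordered vertices and one qubit per vertex.
The thermodynamic limit sends the mesh of $L$ to zero.
The symmetry is either $\ZZ_2$, generated by the global flip $X$, or $\ZZ_2\times\ZZ_2^T$, where time reversal is complex conjugation.

\subsection{Stacks}

For a tuple $\sigma=(x_0,\ldots,x_k)$ of vertices of a simplex, and spins $g_x\in\{0,1\}$, put
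\[
\omega_\sigma(g)=g_{x_0}(1-g_{x_1})g_{x_2}\cdots,\qquad \omega_\emptyset=1 .
\]
This is the indicator that the spins read $1010\cdots$.
Extend it linearly to reduced chains, and write $\bar g$ for the flipped configuration.
Over the integers,
\begin{align}\label{eq:flip}
\omega_{\partial\sigma}(g)=\omega_\sigma(\bar g)+(-1)^k\omega_\sigma(g).
\end{align}
Indeed, the left side is supported on strings obtained by inserting one letter into $1010\cdots$.
If that letter repeats a neighbor, two deletions cancel.
Otherwise the string is one of the two alternating strings.

A {\bf stack} is a list $C=(C_0,C_1,\ldots)$, where $C_k$ is a mod~$2$ cycle of $L$ of dimension $k$, written with increasing tuples.
Any set of vertices is allowed as $C_0$.
Define
\[
f_C=\tfrac12\sum_k\omega_{C_k}\in\RR/\ZZ,\qquad
V_C\ket g=e^{2\pi i f_C(g)}\ket g,\qquad \psi_C=V_C\ket{+}.
\]
Thus $V_C$ is the product of the cochain circuits of Ref.~\cite{FHHT}.
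By \eqref{eq:flip}, $XV_CX=(-1)^{|C_0|}V_C$.

The {\bf class} $\cl(C)$ has components in $H_*(K;\ZZ_2)$ given by
\[
\begin{aligned}
\cl_k(C)&=[C_k] &&\text{for all $k$, with time reversal,}\\
\cl_k(C)&=[C_k]+\beta[C_{k+1}] &&\text{for even $k$ only, without time reversal.}
\end{aligned}
\]
Here $\beta$ is the Bockstein, represented by half the boundary of an integral lift.

\subsection{Circuits}

We allow any finite number of finite-dimensional ancillas at points of $K$.
Each carries a unitary involution $X_x$ and starts in a unit vector fixed by it.
We write $\Omega$ for the product state of all sites, with the lattice qubits in $\ket+$.
A gate is symmetric if it commutes with $X=\prod_xX_x$.
With time reversal, the gates and the ancilla data must also be real.

\begin{definition}
A circuit $w=u_m\cdots u_1$ has {\bf range} $r$ if every gate has support of diameter at most $r$, and conjugation by any subproduct $w_I$, $I\subset\{1,\ldots,m\}$, or by its inverse enlarges supports by at most $r$.
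Two states are {\bf $r$-equivalent} if $L$ has mesh at most $r$ and, after adding ancillas, a circuit of symmetric gates of range $r$ maps one to the other up to a phase.
\end{definition}

A circuit of depth $D$ with gates of diameter $a$ has range $Da$.
So stable equivalence in the sense of Ref.~\cite{FHHT} implies $r$-equivalence with $r\to0$.
We use two properties of the definition.

First, the conjugate of an operator by a subproduct depends only on the gates within distance $r$ of its support.
Second, any set $I$ of gates can be applied first:
\begin{align}\label{eq:pull}
w=w'w_I,\qquad w'=\prod_{j\notin I}a_ju_ja_j^{-1},\qquad a_j=w_{\{i\in I:\,i>j\}} .
\end{align}
The subproduct of $w'$ over $J$ is $w_{I\cup J}w_I^{-1}$, so $w'$ has range $3r$.

If $U$ is an $r$-equivalence from $\psi_C$ to $\psi_{C'}$, conjugating its gates by $V_C$ gives a $3r$-equivalence from $\Omega$ to $\psi_{C+C'}$.
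It is therefore enough to study stacks equivalent to $\Omega$.
For such a stack $|C_0|$ is even, since the eigenvalue of $X$ is preserved.

\subsection{Phase Functions}

Let $A=\frac12\ZZ/\ZZ$ with time reversal and $A=\RR/\ZZ$ without.
An $A$-valued function of the spins is {\bf local} if it is a sum of terms that each depend on one simplex.
Put $(\tau f)(g)=f(\bar g)$.
We call $f$ {\bf invariant} if $\tau f=f$, and a {\bf norm} if $f=(1+\tau)b$ with $b$ local.
The flip acts freely on the configurations of a simplex, so norms are exactly the sums of invariant functions of single simplices.
In particular, a norm is implemented by symmetric diagonal gates, and constants are norms.

\begin{lemma}\label{lem:phase}
Every invariant local function $f$ equals $f_C$ plus a norm, for some stack with $|C_0|$ even.
Such an $f_C$ is a norm if and only if $\cl(C)=0$.
The resulting class $\cl(f)$ is natural: for a simplicial map $\phi$, the function $g\mapsto f(g\circ\phi)$ has class $\phi_*\cl(f)$.
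\end{lemma}
\begin{proof}
The leading monomial of $\omega_\sigma$ is $\pm\prod_{x\in\sigma}g_x$.
So local functions correspond bijectively to reduced simplicial chains $c=(c_k)_{k\ge-1}$ with coefficients in $A$.
By \eqref{eq:flip},
\[
(\tau c)_k=(-1)^{k+1}c_k+\partial c_{k+1}.
\]
With time reversal, $1\pm\tau=\partial$, which proves the first two statements.

Now let $A=\RR/\ZZ$.
Choose $b$ in odd degrees with $2b_k=c_k$.
Subtracting $(1+\tau)b$ removes the odd degrees of $c$.
What remains is invariant exactly when $2c_k=0$ and $\partial c_k=0$ for all $k$, so it is a stack of even-dimensional cycles.
Applied to $f_C$, this procedure replaces $C_{k+1}$, for even $k$, by a representative of its Bockstein.
If a stack of even-dimensional cycles equals $(1+\tau)b$, then
\[
\tfrac12C_k=\partial b_{k+1},\qquad 2b_{k+1}=-\partial b_{k+2}\qquad(k\text{ even}).
\]
Choose $b'$ with $2b'=b_{k+2}$.
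Then $b_{k+1}+\partial b'$ is killed by $2$ and has boundary $\frac12C_k$, so $C_k$ bounds mod~$2$.
Conversely, $\frac12\omega_{\partial B}=(1+\tau)\frac12\omega_B$ is a norm.

Finally, $f_C(g\circ\phi)=\frac12\sum_k\omega_{\phi_*C_k}(g)$.
The cycle $\phi_*C_k$ of tuples differs from a cycle of increasing tuples by a boundary, which again contributes a norm.
\end{proof}

Hence stacks of the same class are equivalent by diagonal gates, as in Ref.~\cite{FHHT}.
The rest of the paper concerns the converse.

\section{Circle Bundles}\label{sec:circle}

\begin{theorem}\label{thm:circle}
Let $\cE$ be a real plane bundle over $K$, oriented if time reversal is not imposed.
There is $\epsilon>0$ such that $N_\cE(C)=N_\cE(C')$ whenever $\psi_C$ and $\psi_{C'}$ are $\epsilon$-equivalent.
\end{theorem}

There are finitely many distinct functions $N_\cE$, so $\epsilon$ can be chosen to depend only on $K$.
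We prove the theorem by evaluating one tensor network in two ways.

\subsection{The Network}

Let $\pi:W=P(\cE)\to K$ be the circle bundle of lines in $\cE$.
Its double cover $\widetilde W$ is the bundle of unit vectors.
Let $\Lambda\subset K$ be a maximal $\delta$-separated set.
There is an integer $n$, independent of small $\delta$, such that any ball of radius $20\delta$ contains at most $n$ points of $\Lambda$.

For small $\delta$ we can choose, over each ball $O_v=B(v,8\delta)$ with $v\in\Lambda$, an orientation of $\cE$ and a section $s_v$ of $\widetilde W$, so that the images of the sections in $W$ are pairwise disjoint.
To do so, embed $\cE$ in a trivial Euclidean bundle.
Choose unit vectors $e_v\in\cE_v$ one at a time, so that their lines make an angle at least $1/n$ whenever the base points are within $20\delta$.
Earlier choices exclude arcs of total length at most $2$ from a circle of length $\pi$, so this is possible.
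Let $s_v(x)$ be the normalized projection of $e_v$ to $\cE_x$, and transport the orientation by the same projection.
Uniform continuity gives disjointness.
If $\cE$ is oriented we use its orientation throughout.
We now fix $\delta$.

Suppose that for each $v$ we have an operator $A_v$ that commutes with $X$ and is supported in $B(v,4\delta)$.
For each site $x$, mark the circle $W_x$ at the points $[s_v(x)]$ with $x\in O_v$.
At such a point attach the input and output legs of $A_v$ for the site $x$, directed by the orientation over $O_v$.
Contract the two legs at the ends of each arc between consecutive marks.
The contraction is through the identity if the arc lifts to a path from $s_v(x)$ to $s_{v'}(x)$, and through $X_x$ otherwise.
Call the resulting number $Z(A_v)$.

Over a ball $B=B(y,\delta)$ the network has a simple form.
Only the $A_v$ with $v$ within $5\delta$ of $y$ act there.
There are at most $n$ of them, and their sections are defined on all of $B$.
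Since $B$ is connected, their cyclic order, relative orientations and relative signs are constant on $B$.
So over $B$ we see a cyclic sequence of these operators, some possibly transposed, separated by gaps containing $1$ or $X$.
Transposes occur only in the time reversal case.
An operator supported in $B$ that commutes with $X$ can be slid across a gap.

\subsection{Invariance}

Let $q_x$ project site $x$ onto its state in $\Omega$.
For a set $R$ of sites put
\[
p_x=V_Cq_xV_C^\dagger,\qquad P_R=\prod_{x\in R}p_x,
\]
and let $B_v=B(v,3\delta)$.

\begin{lemma}\label{lem:one}
If $\psi_C$ is $r$-equivalent to $\Omega$ with $r\le\delta/(20n)$, then $Z(P_{B_v})=1$.
\end{lemma}
\begin{proof}
Let $U$ be the circuit, and define $p'_x=Uq_xU^\dagger$ and $P'_R$ in the same way.
Each of the two families consists of commuting projectors that commute with $X$, fix $U\Omega$, and are supported within $r$ of their centers.
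With time reversal they are also symmetric matrices.

Conjugating all the $A_v$ by one gate $u$ of $U$ does not change $Z$, because $u$ cancels $u^{-1}$ in every gap over a ball containing its support.
Where an operator is transposed we use $u^T=u^{-1}$.
Removing the gates one at a time gives
\[
Z(P'_{B_v})=Z\Bigl(\prod_{x\in B_v}q_x\Bigr)=1,
\]
since every circle carries at least one $q_x$ and $X_xq_x=q_x$.

We claim that $Z(P_{R_v}P'_{B_v})$ does not depend on the subsets $R_v\subset B_v$.
The operator $U^\dagger p_xU$ is supported in $B(x,2r)$ and fixes $\Omega$.
Hence
\begin{align}\label{eq:absorb}
p_xP'_R=P'_R\qquad\text{if }B(x,2r)\subset R .
\end{align}
Fix a site $y\in R_v$, and put $\rho_j=\delta/2-4rj$ and $\Pi_j=P'_{B(y,\rho_j)}$ for $0\le j\le2n$.
If $F$ is any $P_R$ or $P'_R$, then
\begin{align}\label{eq:cone}
F\,\Pi_j=\Pi_{j+1}F\,\Pi_j .
\end{align}
Indeed, the factors of $F$ centered within $\rho_j-2r$ of $y$ are absorbed by $\Pi_j$, and the others have support disjoint from that of $\Pi_{j+1}$.

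Choose $v_0\in\Lambda$ within $\delta$ of $y$.
Over $B(y,\delta)$, list the at most $2n$ factors of the network in cyclic order, starting at $P'_{B_{v_0}}$.
We may insert $\Pi_0$ after this first factor.
By \eqref{eq:cone} we may then insert $\Pi_1$ after the next factor, and so on, until some $\Pi_j$ stands directly before $P_{R_v}$.
Since $\rho_j\ge2r$, Eq.~\eqref{eq:absorb} lets us delete $p_y$ from $P_{R_v}$.
Removing the inserted projectors in reverse order proves the claim.

The same argument applies with the two families exchanged.
Therefore
\[
Z(P_{B_v})=Z(P_{B_v}P'_{B_v})=Z(P'_{B_v})=1. \qedhere
\]
\end{proof}

\subsection{Evaluation}

\begin{lemma}\label{lem:value}
If $L$ has mesh at most $\delta/(20n)$, then $Z(P_{B_v})=(-1)^{N_\cE(C)}$ for every stack $C$.
\end{lemma}
\begin{proof}
Each ancilla contributes a factor $1$.
For the lattice qubits, write $P_{B_v}$ as an ordered product in which every $p_x$ occurs twice, and call each occurrence an event at $x$.
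If $g$ and $g'$ agree away from $x$, then
\[
\bra{g'}p_x\ket g=\tfrac12\,e^{2\pi i(f_C(g')-f_C(g))},
\]
and the other matrix elements vanish.
The events at $x$ cut $W_x$ into arcs, each carrying one free spin.
There are as many arcs as events, so $Z$ is an average of signs over spin assignments.
We show that every sign is $(-1)^{N_\cE(C)}$.

We use the standard triangulation of a circle bundle by cyclic words~\cite{MS}.
Give each event at $x$ a thin band in $W$, running along its section over the star of $x$, with the bands disjoint and in the given order.
In each fiber, collapse the intervals between bands and rescale the band of an event at $x$ to have length equal to the barycentric coordinate of $x$.
The quotient $W'$ is a $\Delta$-complex whose vertices are the arcs.
Over a $k$-simplex $\Delta\ni x$, the band becomes a $(k+1)$-simplex, which we call a tent.
Its vertices are the two arcs of $x$ that meet at the event and the current arcs of the other vertices of $\Delta$.
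Order the vertices of $W'$ compatibly with those of $L$.

Fix a spin assignment.
On an edge of a tent, let $\alpha$ be the sum mod~$2$ of the spins at its ends, read at that event.
Passing from one section to the next flips both spins or neither, so $\alpha$ is a well-defined cocycle on $W'$.
These flips are the transition functions of $\widetilde W$.
Hence $\alpha$ pulls back to the class of that double cover, which we also denote by $\alpha$.

An event at $x$ contributes the exponent $\sum(\omega_{\rm top}+\omega_{\rm bottom})$, summed over its tents above the simplices of $C$ that contain $x$.
The other faces of these tents are the tents over the faces that contain $x$.
They cancel in pairs because each $C_k$ is a cycle.
So we may replace the contribution of each tent $\sigma$ by $\omega_{\partial\sigma}$.
By \eqref{eq:flip} this is, mod~$2$, the indicator that the spins alternate on $\sigma$, which is $\alpha^{k+1}(\sigma)$.
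The total exponent is therefore
\[
\sum_k\langle\alpha^{k+1},[\pi^{-1}C_k]\rangle=\sum_k\langle\pi_!\alpha^{k+1},[C_k]\rangle ,
\]
where $\pi_!$ is integration over the fiber.
We have $\pi_!1=0$, $\pi_!\alpha=1$, and the projective bundle relation $\alpha^2=w_1(\cE)\alpha+w_2(\cE)$.
These give $\pi_!\alpha^{k+1}=\bar w_k(\cE)$ by induction.
\end{proof}

Theorem~\ref{thm:circle} follows by applying the two lemmas to $C+C'$.

\section{Families of Circuits}\label{sec:families}

Oriented plane bundles see only those classes in $H^2(K;\ZZ_2)$ that have integral lifts.
To reach the others we trade the symmetry for classical parameters.

\subsection{From Circuits to Families}

Let $T$ be a fixed finite complex.
The dual cell $D_v$ of a vertex $v$ is the set of points at which the barycentric coordinate of $v$ is maximal.
The dual cells that meet a sufficiently small set belong to the vertices of one simplex.

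\begin{definition}
A {\bf family of range $r$} on $T$ assigns to each $g\in\{0,1\}^{T^0}$ a circuit $w(g)$ of range $r$.
The sites, which lie in $|T|$, their product state $\Omega$, and the list of gate supports do not depend on $g$.
Each gate is unchanged under $g\mapsto\bar g$, and depends only on those $g_v$ for which $D_v$ is within $r$ of its support.
The family {\bf realizes} $f$ if $w(g)\Omega=e^{2\pi if(g)}\Omega$ for all $g$.
\end{definition}

\begin{lemma}\label{lem:tofamily}
Let $\varphi:K\to|T|$ be piecewise linear.
If $\psi_C$ is $r$-equivalent to $\Omega$ with $r$ small enough, then a family of range $O(r)$ on $T$ realizes an invariant local function of class $\varphi_*\cl(C)$.
\end{lemma}
\begin{proof}
Move each site $x$ to $\varphi(x)$, and choose a vertex $\phi(x)$ whose dual cell contains that point.
For small $r$, the restriction of $\phi$ to $L$ is a simplicial map homotopic to $\varphi$.
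Put $h=g\circ\phi$ and $X_h=\prod_xX_x^{h_x}$.
If $U$ is the given circuit, the gates of $X_hUX_h$ have the required dependence on $g$, because those of $U$ commute with $X$.
Up to a constant, $X_hUX_h\Omega$ has amplitude $e^{2\pi if_C(h+s)}$ on the lattice configuration $s$.
Write
\[
f_C(h+s)-f_C(h)=\sum_x\bigl[f_C(h+s_{\le x})-f_C(h+s_{<x})\bigr],
\]
where $s_{\le x}$ and $s_{<x}$ keep the indicated spins of $s$ and set the rest to zero.
Each bracket depends only on the star of $x$ and is unchanged under $h\mapsto\bar h$.
Append the diagonal gates that cancel these brackets.
The resulting family realizes $f_C(g\circ\phi)$ plus a constant, and Lemma~\ref{lem:phase} gives its class.
\end{proof}

\begin{lemma}\label{lem:fromfamily}
Work without time reversal, and let $T$ have mesh $\ell$.
If a family of range $\ell$ realizes an invariant local function $f$, then every stack on $T$ of class $\cl(f)$ is $O(\ell)$-equivalent to $\Omega$, with an absolute implied constant.
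\end{lemma}
\begin{proof}
Put a qubit at each vertex of $T$, and treat the sites of the family as ancillas with $X_x=1$.
Control every gate on the spins it depends on.
The controlled gates commute with $X$ and produce the amplitudes $e^{2\pi if(g)}$.
A norm can then be removed by diagonal gates.

It remains to bound the spreading of an operator that flips $g_v$.
For any subproduct, apply \eqref{eq:pull} with $I$ the set of gates independent of $g_v$.
This shows that the ratio of the subproducts before and after the flip is supported within $O(\ell)$ of $v$, and depends only on spins there.
The same holds for the inverse circuit.
\end{proof}

\subsection{Monomial Gates}

A gate is {\bf monomial} if it permutes the computational basis up to phases.

\begin{theorem}\label{thm:monomial}
For every $K$ and either symmetry there is $\epsilon>0$ with the following property.
On a lattice of mesh at most $\epsilon$, two stacks are $\epsilon$-equivalent by monomial gates, with qubit ancillas in $\ket+$, if and only if they have the same class.
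\end{theorem}
\begin{proof}
Sufficiency is Lemma~\ref{lem:phase}.
For necessity, apply Lemma~\ref{lem:tofamily} to the sum of the stacks, with $T=K$.
The family is monomial, and real in the time reversal case.
Since it multiplies the uniform superposition by $e^{2\pi if(g)}$, it gives this same phase to the basis state $\ket{0\cdots0}$.
That phase is a product of one phase per gate.
The bits entering a gate are determined by the gates within the range of the circuit.
So, for small $\epsilon$, each of these phases is an invariant function of $g$ on one simplex.
Thus $f$ is a norm.
\end{proof}

\subsection{Clearing a Three-Dimensional Region}

In this subsection and the next, gates are arbitrary unitaries and time reversal is not imposed.
We first show that a circuit can leave only a trivial state on a circle.
Passing to a cover for this purpose is an idea familiar from Ref.~\cite{Torus}.

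\begin{lemma}\label{lem:ring}
Let $\gamma\subset|T|$ be an embedded polygonal circle and let $r'>0$.
The following holds for all small $R$.
Suppose $w$ has range $R$ and $w\Omega$ agrees with $\Omega$ on every site farther than $2R$ from $\gamma$.
Then, after adding ancillas, $w\Omega=u\Omega$ for a circuit $u$ of range $r'$ supported within $r'$ of $\gamma$.
The ancillas and the gate supports can be chosen independently of $w$.
\end{lemma}
\begin{proof}
Fix $\theta>0$ such that the $\theta$-neighborhood of $\gamma$ retracts onto $\gamma$, and take $R\ll\theta$.
Lift the gates lying within $\theta/2$ of $\gamma$ to the infinite cyclic cover of this neighborhood.
The lifted circuit is an automorphism of the infinite spin system, so it maps the lifted product state to a pure state.
That state has no correlations beyond distance $2R$, and it agrees with $\Omega$ on the sites at distance between $2R$ and $\theta/3$ from the lift of $\gamma$.
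Hence its restriction $\xi$ to the sites within $2R$ is pure.

Cut $\gamma$ into short arcs, and use the retraction to group these sites into blocks $b\in\ZZ$.
For small $R$, the blocks to the left of $b$ are uncorrelated with those to its right.
Moreover, $\xi$ is periodic and agrees with $w\Omega$ on any two adjacent blocks.

Let $S_b$ be the support of the density matrix of block $b$.
Since $\xi$ is pure, the commutant in the cyclic representation of its restriction to the other blocks is $\operatorname{End}(S_b)$.
That restriction is a product of a left and a right state, so the commutant is the tensor product of their commutants.
Therefore $S_b\cong S_b^-\otimes S_b^+$, and $\xi$ is a product of two pure states across this splitting.
Choose the splittings periodically.
Then $\xi$ is a product of pure states on the pairs $S_b^+\otimes S_{b+1}^-$.

Each such pair lies in two adjacent blocks, so $w\Omega$ has the same form on the circle.
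Give every block two ancillas of its own dimension.
One layer of gates prepares the pair states on the ancillas.
A second layer moves them into the blocks and returns the ancillas to their initial state.
\end{proof}

\begin{lemma}\label{lem:clear}
Let $T$ have mesh $\ell$, and let $Q\subset|T|$ be a compact set whose open $20\ell$-neighborhood is a three-manifold without boundary.
If a family of sufficiently small range realizes $f$, then a family of range $\ell$ with no gate meeting $Q$ realizes $f$ minus a norm.
\end{lemma}
\begin{proof}
Near $Q$ the dual cells form a cellulation with cells of dimension $0$ to $3$ and diameter at most $2\ell$.
Let $Q_j$ be the closed $4(j+1)\ell$-neighborhood of $Q$.
For $j=3,2,1,0,-1$ in turn, we arrange that
\begin{quote}
$(*)_j$\quad every gate meeting $Q_j$ is within $r$ of the dual $j$-skeleton,
\end{quote}
where $r$ is the current range.
The condition $(*)_3$ is automatic, and $(*)_{-1}$ says that no gate meets $Q$.
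At every step the new range will tend to zero with the old one, with $T$ fixed.
To begin, replace $w(g)$ by $w(0)^{-1}w(g)$, which changes $f$ by a constant.

Assume $(*)_j$, and let $c$ run over the $j$-cells within $\ell$ of $Q_{j-1}$.
Choose $R\ge10r$ so that a point within $10r$ of $c$ and farther than $R/2$ from $\partial c$ is farther than $10r$ from every cell not containing $c$.
By compactness, $R$ can be taken to tend to zero with $r$.
Let $w_c$ be the subproduct of the gates within $r$ of $c$ and farther than $R$ from $\partial c$.
The $w_c$ act on disjoint sets of sites.
Each depends only on $g$ on the simplex dual to $c$, and is unchanged by the flip.

The state $w_c\Omega$ agrees with $\Omega$ on each site farther than $2R$ from $\partial c$.
Indeed, either no gate of $w_c$ touches that site, or all gates of $w$ within $r$ of it belong to $w_c$.
In the latter case its marginal is that of $w\Omega$, which is proportional to $\Omega$.

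We now replace $w_c$ by a circuit $u_c$ near $\partial c$.
It acts only on the sites of $w_c$ and on new ancillas, and it is chosen as a function of the same spins modulo the flip.
\begin{itemize}
\item For $j=3$, the gates of $w_c$ depend on a single spin and are flip invariant, hence constant.
The initial replacement then gives $w_c=1$, and we take $u_c=1$.
\item For $j=2$, Lemma~\ref{lem:ring} gives $u_c$ with $u_c\Omega=w_c\Omega$.
\item For $j=1$, the two ends of $c$ are uncorrelated.
So $w_c\Omega$ is a product of two pure states near the ends, and two gates prepare it.
\item For $j=0$, we have $w_c\Omega=e^{2\pi i\lambda_c(g)}\Omega$, where $\lambda_c$ is an invariant function of one tetrahedron.
We take $u_c=1$ and subtract the norm $\lambda_c$ from $f$.
\end{itemize}
By \eqref{eq:pull}, $w=w'\prod_cw_c$.
The family $w'\prod_cu_c$ realizes the required function.
The gates of $w'$ are within $O(r)$ of the unselected gates of $w$, so $(*)_{j-1}$ holds with the new range.
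\end{proof}

\subsection{Torsion Classes}

\begin{theorem}\label{thm:torsion}
Let $\dim K\le4$, and work without time reversal.
There is $\epsilon>0$ such that, if $\psi_C$ is $\epsilon$-equivalent to $\Omega$, then
\[
\langle x,\cl_2(C)\rangle+\langle x^2,\cl_4(C)\rangle=0
\qquad\text{for all }x\in H^2(K;\ZZ_2).
\]
\end{theorem}
\begin{proof}
Let $Y$ be obtained from $\CC P^2$ by attaching a $3$-cell along a map of degree two to $\CC P^1$.
In the homotopy sequence of $(Y,\CC P^2)$ we have $\pi_3(\CC P^2)=0$, and the map $\pi_3(Y,\CC P^2)\to\pi_2(\CC P^2)$ is multiplication by two on $\ZZ$.
So $\pi_2(Y)=\ZZ_2$ and $\pi_3(Y)=0$.
The generator $\iota\in H^2(Y;\ZZ_2)$ therefore gives a $4$-connected map $Y\to K(\ZZ_2,2)$.
Since $\dim K\le4$, we can triangulate $Y$ and write $x=\varphi^*\iota$ for a piecewise linear map $\varphi:K\to Y$.

Choose the triangulation to have a tetrahedron $Q_*$ in the interior of the $3$-cell.
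Deleting its interior leaves a complex $Y^\circ\simeq\CC P^2$.
The Hopf bundle gives an oriented plane bundle $\cE$ on $Y^\circ$ with $w_2(\cE)=\iota|_{Y^\circ}$.
Fix a subdivision $T$ of $Y$ whose mesh $\ell$ is small compared with the distance from $Q_*$ to $\CC P^2$, and with the constant of Theorem~\ref{thm:circle} for $Y^\circ$.

Take $\epsilon$ small.
Apply Lemma~\ref{lem:tofamily}, and then Lemma~\ref{lem:clear} with $Q$ the $5\ell$-neighborhood of $Q_*$.
We obtain a family with no gate meeting $Q$ that realizes an invariant local function $f$ of class $\varphi_*\cl(C)$.
This family does not depend on the spins in $Q_*$, so neither does $f$.
Setting those spins to zero in each local term shows that $f$ is local on $Y^\circ$.

By Lemma~\ref{lem:phase}, $f$ equals $f_{C'}$ plus a norm on $Y^\circ$, for a stack $C'$ of even-dimensional cycles with $|C'_0|$ even.
By naturality, $\cl(C')$ maps to $\varphi_*\cl(C)$ in $Y$.
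Lemma~\ref{lem:fromfamily} and Theorem~\ref{thm:circle}, applied on $Y^\circ$, give
\[
0=N_\cE(C')=\langle\iota,[C'_2]\rangle+\langle\iota^2,[C'_4]\rangle .
\]
This is the assertion for $x$.
There are finitely many $x$, so one $\epsilon$ serves for all.
\end{proof}

\section{The GDS Dual on a Combinatorial Manifold}\label{sec:GDS}

From now on, ``equivalent'' means $\epsilon$-equivalent for a sufficiently small $\epsilon$ that depends only on $K$, on a lattice of mesh at most $\epsilon$.

\begin{theorem}\label{thm:main}
Suppose that $\dim K\le4$, or that $H_2(K;\ZZ)$ has no $2$-torsion.
For either symmetry, let $C$ and $C'$ be stacks whose classes agree in degrees at least three.
Then $\psi_C$ and $\psi_{C'}$ are equivalent if and only if $\cl(C)=\cl(C')$.
\end{theorem}
\begin{proof}
Sufficiency is Lemma~\ref{lem:phase}.
Suppose the states are equivalent, and put $E=C+C'$.
The eigenvalue of $X$ shows that $\cl_0(E)=0$.

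Next forget time reversal.
By hypothesis, this leaves $\cl_2(E)$ unchanged and the higher components zero.
If $\dim K\le4$, Theorem~\ref{thm:torsion} gives $\langle x,\cl_2(E)\rangle=0$ for every $x\in H^2(K;\ZZ_2)$.
If $H_2(K;\ZZ)$ has no $2$-torsion, every $x$ has an integral lift, and so is $w_2$ of an oriented plane bundle.
Classes with integral lifts annihilate Bocksteins, so Theorem~\ref{thm:circle} gives the same conclusion.
Hence $\cl_2(E)=0$.

With time reversal it remains to treat $[E_1]$.
For $a\in H^1(K;\ZZ_2)$, let $\cE$ be the sum of the line bundle of class $a$ and a trivial line bundle.
Then $0=N_\cE(E)=\langle a,[E_1]\rangle$, so $[E_1]=0$.
\end{proof}

Now let $M$ be a closed connected combinatorial $d$-manifold.
We take the lattice to be a barycentric subdivision, as Sec.~V of Ref.~\cite{FHHT} allows.
We use two known facts~\cite{HT,FHHT}.
The GDS dual state is $\psi_C$ for a stack with $[C_k]=w_{d-k}(M)\cap[M]$.
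If $d$ is even, its odd-dimensional cycles have integral lifts that are cycles, so their Bocksteins vanish.

The DW dual is the stack with only the top layer $C_d$.
We say that a layer {\bf can be removed} if deleting it, while keeping all the others, gives an equivalent state.

\subsection{With Time Reversal Symmetry}

\begin{corollary}\label{cor:TR}
Let the symmetry be $\ZZ_2\times\ZZ_2^T$.
\begin{enumerate}
\item Suppose $d\le3$, or $d=4$ and $M$ is orientable.
The GDS and DW duals are equivalent if and only if $w_i(M)=0$ for all $i>0$.
For monomial circuits this holds for all $d$ and all $M$.
\item For every $d$, the one-dimensional layer can be removed if and only if $w_{d-1}(M)=0$.
\item On $\RR P^d$, for every $d$, no homologically nontrivial layer can be removed, and the GDS dual is not equivalent to the product state $\Omega$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first statement follows from Theorems~\ref{thm:main} and~\ref{thm:monomial}; for orientable $M$ of dimension four, $[C_3]=0$.
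For the second, take $\cE$ to be the sum of a line bundle of class $a$ and a trivial one.
Deleting $C_1$ changes $N_\cE$ by $\langle a,[C_1]\rangle$, and $a$ is arbitrary.
For the third, let $a$ generate $H^1(\RR P^d;\ZZ_2)$.
Then $\bar w_k(\cE)=a^k$ detects each nontrivial layer.
For the whole stack,
\[
N_\cE(C)=\sum_{k=0}^d\binom{d+1}{d-k}=2^{d+1}-1=1\pmod 2. \qedhere
\]
\end{proof}

The case $M=\RR P^2$ is Claim~VI.5 of Ref.~\cite{FHHT}.
For odd $d$, the last statement shows that time reversal protects the GDS dual on $\RR P^d$, although that state is trivial under $\ZZ_2$ alone.

\subsection{Without Time Reversal Symmetry}

For odd $d$ the GDS dual is equivalent to $\Omega$~\cite{FHHT}, so we take $d$ even.

\begin{corollary}\label{cor:noTR}
Let the symmetry be $\ZZ_2$ and let $d$ be even.
\begin{enumerate}
\item If $d\le4$, the GDS and DW duals are equivalent if and only if $w_{2i}(M)=0$ for all $i>0$.
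For an orientable four-manifold this says that $M$ is spin.
For monomial circuits the criterion holds for all even $d$.
\item If $d\le4$ or $H_2(M;\ZZ)$ has no $2$-torsion, the two-dimensional layer can be removed if and only if $w_{d-2}(M)=0$.
\item On $\CC P^m$, for every $m$, no homologically nontrivial layer can be removed.
\end{enumerate}
\end{corollary}
\begin{proof}
The Bocksteins vanish, so the sum of the GDS and DW stacks has class $\cl_k=w_{d-k}(M)\cap[M]$ for even $k<d$, and zero in degree $d$.
The first two statements follow from Theorems~\ref{thm:main} and~\ref{thm:monomial}, together with the identity $w_4=w_2^2$ on orientable four-manifolds.
For the third, take $\cE$ to be the Hopf bundle.
Then $\bar w_{2j}(\cE)$ generates $H^{2j}(\CC P^m;\ZZ_2)$.
\end{proof}

The case $M=\CC P^2$ is Claim~VI.7 of Ref.~\cite{FHHT}.
The Enriques surface shows why Theorem~\ref{thm:torsion} is needed.
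Its Euler characteristic and intersection form are even, so the total charge and all oriented plane bundles give the same values for the GDS and DW duals.
It is not spin, so the two states are nevertheless inequivalent.

\begin{remark}\label{rem:open}
We expect Theorem~\ref{thm:monomial} to hold for arbitrary gates, but we have not proved this.
For the comparison of the GDS and DW duals without time reversal, the first dimension not fully decided here is $d=6$.
With time reversal, the first cases left are among the non-orientable four-manifolds with $w(M)=1+w_1(M)$.
The proof of Lemma~\ref{lem:clear} stops at three dimensions because the next step would require trivializing two-dimensional invertible states.
A general proof must also use something special about the group, since for $\ZZ_3\times\ZZ_3$ there are nonzero cohomology classes whose actions vanish on all oriented manifolds~\cite{STZ}.
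\end{remark}

\end{document}
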